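\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Sharp Entropy Estimates for Perfect Matchings in Dirac Hypergraphs}
\author{Claude}
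\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuckler and Kahn showed that the entropy of an $n$-vertex Dirac graph determines its number of perfect matchings up to a factor $\ee^{o(n)}$. Kwan, Safavi and Wang extended this to $k$-uniform hypergraphs whose minimum $d$-degree exceeds the Dirac threshold $m_d(k,n)$ by a constant factor.

Under the same hypothesis, we prove an asymptotic formula with relative error $O(1/n)$, in terms of the entropy and one determinant. We also show that at the exact threshold $m_d(k,n)$ the entropy determines the number of perfect matchings up to a factor $n^{O(1)}$. In fact this holds for every hypergraph that has a perfect matching and has larger minimum $d$-degree than the space barrier, and in this range a polynomial factor is unavoidable. These results answer two questions of Kwan, Safavi and Wang, for all $d<k$.
\end{abstract}
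\maketitle

\section{Introduction}

\subsection{Entropy and perfect matchings}
A minimum degree condition that forces one perfect matching usually forces very many. For graphs satisfying Dirac's condition, Cuckler and Kahn~\cite{CK1,CK2} discovered that the number of perfect matchings can be estimated by solving a convex optimisation problem. This paper is about the accuracy and the range of validity of that estimate in $k$-uniform hypergraphs (\emph{$k$-graphs}). Throughout, the number $n$ of vertices is divisible by $k$, and $\Phi(G)$ denotes the number of perfect matchings of $G$.

\begin{definition}[Entropy]
A \emph{fractional perfect matching} of a $k$-graph $G$ is a nonnegative weighting $x$ of its edges with $\sum_{e\ni v}x_e=1$ for every vertex $v$. Its entropy is $h(x)=\sum_ex_e\ln(1/x_e)$, and $h(G)$ is the maximum of $h(x)$. By strict concavity there is a unique maximiser, which we denote by $x^G$.
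\end{definition}

\begin{definition}[Degree thresholds]
For $1\le d<k$, let $\delta_d(G)$ be the least number of edges containing a set of $d$ vertices. Let $m_d(k,n)$ be the least integer such that $\delta_d(G)\ge m_d(k,n)$ implies $\Phi(G)>0$, and let $\alpha_d(k)=\lim_n m_d(k,n)/\binom{n-d}{k-d}$. We call $G$ \emph{$(d,\gamma)$-Dirac} if $\delta_d(G)\ge(\alpha_d(k)+\gamma)\binom{n-d}{k-d}$.
\end{definition}

The \emph{space barrier} consists of all $k$-sets meeting a fixed set of $n/k-1$ vertices. It has no fractional perfect matching, and its minimum $d$-degree is
\[
s_d(k,n)=\binom{n-d}{k-d}-\binom{n-d-n/k+1}{k-d}.
\]
In particular $m_d(k,n)>s_d(k,n)$. Our starting point is the following theorem.

\begin{theorem}[Kwan, Safavi and Wang~\cite{KSW}]\label{thm:KSW}
Fix $1\le d<k$ and $\gamma>0$. Every $n$-vertex $(d,\gamma)$-Dirac $k$-graph satisfies $\Phi(G)=\ee^{h(G)-(1-1/k)n+o(n)}$.
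\end{theorem}

Their proof gives an error factor $\exp(O(n^{1-c}))$. They asked how far this can be reduced, and whether a similar estimate holds at the exact threshold.

\subsection{Related work}
The thresholds are now known. The proofs of Feige's conjecture~\cite{Fu,NW}, with a reduction from~\cite{AFHRRS}, give $\alpha_d(k)=\max\{1/2,1-(1-1/k)^{k-d}\}$, and Han, Lu, Wang and Yuan~\cite{HLWY} determined $m_d(k,n)$ for large $n$. On the counting side, Gvozdi\'c~\cite{Gv} found new lower bounds on $h(G)$, and Joos and Xie~\cite{JX} applied the entropy approach to tight Hamilton cycles. To our knowledge, for $k\ge3$ neither the error term nor the hypothesis of Theorem~\ref{thm:KSW} has been improved.

Sharper estimates exist in neighbouring settings. Barvinok and Samorodnitsky~\cite{BS} estimated the weighted number of perfect matchings up to a polynomial factor when \emph{all} $k$-sets have comparable positive weights. McCullagh~\cite{McC} gave a determinantal approximation for permanents of dense doubly stochastic matrices, and Yi~\cite{Yi} obtained deterministic approximation schemes for dense permanents and hafnians. The case $k=2$ of our first theorem is close to these last two works; its main content is the case $k\ge3$.

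\subsection{Main results}
Let $\one_e$ be the indicator vector of $e$, and define the $n\times n$ matrix
\[
Q(G)=\sum_{e\in E(G)}x^G_e\,\one_e\one_e^{\top}.
\]

\begin{theorem}\label{thm:formula}
Fix $1\le d<k$ and $\gamma>0$. Every $n$-vertex $(d,\gamma)$-Dirac $k$-graph $G$, with $n$ large, satisfies
\[
\Phi(G)=\bigl(1+O(1/n)\bigr)\,\frac{k}{\sqrt{\det Q(G)}}\;\ee^{h(G)-(1-1/k)n}.
\]
Moreover $\det Q(G)=\Theta(1)$, so the term $o(n)$ in Theorem~\ref{thm:KSW} is $O(1)$.
\end{theorem}

The relative error has order exactly $1/n$ for the complete $k$-graph $K_n^{(k)}$; see \eqref{eq:complete}. The theorem also removes the factor $\ee^{o(n)}$ from the second main result of~\cite{KSW}.

\begin{corollary}\label{cor:random}
In the setting of Theorem~\ref{thm:formula}, let $p=\delta_d(G)/\binom{n-d}{k-d}$. If $d\ge k/2$, then
$\Phi(G)\ge(1-O(1/n))\,p^{n/k}\,\Phi(K_n^{(k)})$.
\end{corollary}

Our second theorem needs no slack in the degree condition, and it extends below the Dirac threshold.

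\begin{theorem}\label{thm:exact}
For $1\le d<k$ there is a constant $C$ with the following property. If an $n$-vertex $k$-graph $G$ with $\delta_d(G)>s_d(k,n)$ has a perfect matching, then
\[
n^{-C}\le\frac{\Phi(G)}{\ee^{h(G)-(1-1/k)n}}\le n^{C}.
\]
In particular, this holds whenever $\delta_d(G)\ge m_d(k,n)$.
\end{theorem}

Neither the conclusion nor the hypothesis leaves much room. For $0\le t\le n/(2k)$, let $G_t$ consist of all $k$-sets meeting a set $A$ of size $n/k-t$, together with $t$ disjoint edges outside $A$. Every fractional perfect matching gives these $t$ edges weight $1$, and otherwise uses only edges with exactly one vertex in $A$. With $b=(k-1)|A|$, we get $\ee^{h(G_t)}=\binom b{k-1}^{|A|}$ and $\Phi(G_t)=b!/(k-1)!^{|A|}$. So the ratio in Theorem~\ref{thm:exact} is $\Theta(\sqrt n\,\ee^{(k-1)t})$. Taking $t=0$ shows that a polynomial factor is necessary. Taking $t=\omega(\ln n)$ shows that the degree bound cannot be lowered by $\omega(n^{k-d-1}\ln n)$.

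Both proofs use $x^G$ itself. In a Dirac hypergraph all its weights turn out to have order $n^{1-k}$, which excludes a possibility left open in~\cite{KSW}. For Theorem~\ref{thm:formula}, we check that the proposed formula satisfies the recursion $\Phi(G)=\sum_{e\ni v}\Phi(G-e)$ up to a relative error $O(n^{-2})$. The ratio of $\Phi$ to the formula is therefore almost harmonic under edge removal. An argument in the spirit of the Choquet--Deny theorem~\cite{CD} shows that this ratio changes by $O(n^{-2})$ when the edges at one vertex are altered, and $n$ alterations lead to $K_n^{(k)}$. Combining this recursion with scaling is an idea from~\cite{BS}. The strategy of verifying a guessed formula by a contraction argument follows Liebenau and Wormald~\cite{LW}, and the formula resembles the maximum-entropy approximations of Barvinok and Hartigan~\cite{BH}.

For Theorem~\ref{thm:exact} we use a random greedy process guided by a fractional matching, as in~\cite{CK2,KSW}. However, we reweight the vertices as the process runs, and leave a constant proportion of the edges one vertex short. These edges are completed all at once using the van der Waerden bound for permanents, so no absorption is needed.

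\subsection{Further directions}
We do not obtain an asymptotic formula at the exact threshold; such a formula would have to detect how close $G$ is to a divisibility obstruction. We also do not determine the minimum of $h(G)$ for $d<k/2$ (see~\cite{Gv}). Finally, it would be interesting to find a version of Theorem~\ref{thm:formula} for Hamilton cycles.

\subsection{Notation}
We write $V$ for the vertex set and $m=n/k$, and assume that $n$ is large. The \emph{link} of $v$ is the family of $(k-1)$-sets $S$ such that $S+v:=S\cup\{v\}$ is an edge. For a nonnegative weighting $x$ of $k$-sets, $|x|$ is its total weight, and $x(v)$ and $x(uv)$ are the total weights of the sets containing $v$, and containing both of the distinct vertices $u,v$. The weight of a matching is the product of its edge weights, and $Z(x)$ is the total weight of all perfect matchings. For $\theta\in\R^V$ we put $\theta_e=\sum_{v\in e}\theta_v$. We write $a_+=\max(a,0)$.

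Statements involving $o(\cdot)$ or $\omega(\cdot)$ concern a sequence of instances with $n\to\infty$. There, implicit constants may depend on the sequence, but are uniform over vertices and edges. To prove an $O(\cdot)$ bound it suffices to find, in every sequence, a subsequence on which it holds. We therefore pass to subsequences freely.

\subsection{Structure of the paper}
After some preliminaries in Section~\ref{sec:prelim}, we study $x^G$ in Section~\ref{sec:flex} and prove a general upper bound in Section~\ref{sec:upper}. Theorem~\ref{thm:formula} and Corollary~\ref{cor:random} are proved in Section~\ref{sec:formula}. The random process is analysed in Section~\ref{sec:process}, and Theorem~\ref{thm:exact} is deduced in Section~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Duality}
For $\theta\in\R^V$, define the \emph{product weighting} $x^\theta_e=\ee^{\theta_e}$ on $E(G)$, and let $F(\theta)=|x^\theta|-\sum_v\theta_v$. All perfect matchings have the same weight, so
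\begin{equation}\label{eq:PhiZ}
\Phi(G)=\ee^{F(\theta)-|x^\theta|}Z(x^\theta).
\end{equation}

\begin{lemma}\label{lem:dual}
Suppose $G$ has a fractional perfect matching. Then $\inf F=h(G)+m$, and for every $\eps>0$ there is $\theta$ with $F(\theta)\le h(G)+m+\eps$ and $|x^\theta(v)-1|\le\eps$ for all $v$. If $x^\theta$ is a fractional perfect matching, then $x^\theta=x^G$ and $h(G)=-\sum_v\theta_v$.
\end{lemma}
\begin{proof}
For a fractional perfect matching $y$, summing $y_e\ln(1/y_e)+y_e\le\ee^{\theta_e}-y_e\theta_e$ gives $h(y)+m\le F(\theta)$, with equality if $y=x^\theta$. Now let $\theta$ minimise $F(\theta)+\eta\|\theta\|_2^2$, and let $\eta\to0$. Then $F(\theta)\to\inf F$ and $\eta\|\theta\|_2^2\to0$. Also $x^\theta(v)=1-2\eta\theta_v\to1$ and $h(x^\theta)+|x^\theta|=F(\theta)+2\eta\|\theta\|_2^2$. So any limit point of $x^\theta$ is a fractional perfect matching of entropy $\inf F-m$.
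\end{proof}

\subsection{Probabilistic inequalities}
Freedman's inequality~\cite{Fr} states that a martingale with increments bounded by $b$, whose conditional variances sum to at most $\sigma^2$, ends at distance at least $\lambda$ from its initial value with probability at most $2\exp(-\lambda^2/(2\sigma^2+2b\lambda))$. The next theorem is needed only for Theorem~\ref{thm:exact}; see~\cite{MS} for a short proof.

\begin{theorem}[Fu, Han, Wang, Yan, Zhang and Zhou~\cite{Fu}]\label{thm:feige}
If $Y_1,\dots,Y_\ell$ are independent and nonnegative with means at most $1$, and $\lambda\ge\ell+1$, then $\Pr[\sum_iY_i\ge\lambda]\le1-(1-1/\lambda)^\ell$.
\end{theorem}

\begin{lemma}\label{lem:equality}
If equality holds in Theorem~\ref{thm:feige} with $\lambda=k$ and identically distributed $Y_i$, then $Y_1$ equals $k$ with probability $1/k$ and is zero otherwise.
\end{lemma}
\begin{proof}
The bound is strictly decreasing in $\lambda$. Hence $\E\min(Y_1,k)=1$, since otherwise truncating and rescaling would violate the theorem. The law of $Y_1$ is thus a mixture of mean-one laws on $[0,k]$ with at most two atoms, and almost every $\ell$-tuple of these laws gives equality. The probability is upper semicontinuous in the laws, so equality holds for $\ell$ copies of any law in the support of the mixture. It suffices to identify such a law. It is not constant; let its atoms be $a<1<b$.

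If $a>0$, the variables $(Y_i-a)/(1-a)$ violate the theorem with $\lambda=(k-\ell a)/(1-a)>k$. So $a=0$. The sum is then a multiple of $b$, which similarly forces $b=k/j$ for an integer $j\le\ell$.

To exclude $j\ge2$ we use Gr\"unbaum's argument~\cite{Gr}. Let $\beta$ be the $j$th smallest of $\ell$ uniform points in $[0,1]$, and let $g(y)=\Pr[\beta>y]^{1/\ell}=\Pr[\mathrm{Bin}(\ell,y)<j]^{1/\ell}$. Equality says that $g(j/k)=1-1/k$. Since $\beta$ is a linear function of a uniform point in an $\ell$-dimensional simplex, $g$ is concave on $[0,1]$ by the Brunn--Minkowski inequality. If $j\ge2$ then $g'(0)=0$, so $g$ is not affine. As $g(\beta)^\ell$ is uniform, Jensen's inequality gives $g(j/(\ell+1))>\E g(\beta)=\ell/(\ell+1)$. Concavity and $g(0)=1$ now give $g(j/k)>1-1/k$, a contradiction.
\end{proof}

\subsection{Permanents}
A doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N\ge\ee^{-N}$~\cite{Eg,Fa}. By matrix scaling (as in~\cite{LSW}) it follows that
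\begin{equation}\label{eq:vdW}
\ln\per A\ge-N-\sum_{i,v}P_{iv}\ln(P_{iv}/A_{iv})
\end{equation}
for every nonnegative $A$ and doubly stochastic $P$. Indeed, scaling a row or column changes both sides equally, and the sum is nonnegative when $A$ is doubly stochastic; zero entries are handled by a limit.

\begin{lemma}\label{lem:per}
Let $A$ be a nonnegative $N\times N$ matrix with entries $O(1/N)$, column sums $1$ and row sums in $[1-\eps,1+\eps]$. Suppose that $\sum_{u,v}(A^\top A)_{uv}(\phi_u-\phi_v)^2=\Omega(\|\phi\|_2^2)$ for all $\phi\perp\one$. If $\eps$ is small in terms of the implicit constants, then $\ln\per A\ge-N-O(\eps^2N)$.
\end{lemma}
\begin{proof}
Divide each row by its sum to obtain $\tilde A$. The row sums average to $1$, so this changes $\ln\per$ by $O(\eps^2N)$. The new column sums $\sigma_v=1+O(\eps)$ also average to $1$. By hypothesis, the Laplacian $L=\operatorname{diag}(\sigma)-\tilde A^\top\tilde A$ has eigenvalues $\Omega(1)$ on $\one^\perp$. So $L\phi=\sigma-\one$ has a solution with $\|\phi\|_2=O(\eps\sqrt N)$. Since $\tilde A^\top\tilde A$ has entries $O(1/N)$, the same equation gives $\|\phi\|_\infty=O(\eps)$. The matrix $P_{iv}=\tilde A_{iv}(1-\phi_v+(\tilde A\phi)_i)$ is therefore doubly stochastic, and
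$\sum P_{iv}\ln(P_{iv}/\tilde A_{iv})\le\sum(P_{iv}-\tilde A_{iv})^2/\tilde A_{iv}=O(\eps^2N)$. Apply \eqref{eq:vdW}.
\end{proof}

\section{The maximum-entropy fractional perfect matching}\label{sec:flex}

The following property expresses that $G$ is far from having no fractional perfect matching.

\begin{definition}[Flexible hypergraphs]
A $k$-graph $G$ is \emph{$c$-flexible} if $\delta_1(G)\ge cn^{k-1}$, and $\sum_{e\in E(G)}(\theta_e)_+\ge cn^{k-1}\|\theta\|_1$ for every $\theta\in\R^V$ with $\sum_v\theta_v\ge0$.
\end{definition}

\begin{lemma}\label{lem:bounded}
Fix $c>0$. If $G$ is $c$-flexible, then $x^G_e=\prod_{v\in e}\lambda_v$ for some numbers $\lambda_v=\Theta(n^{-(k-1)/k})$.
\end{lemma}
\begin{proof}
On the hyperplane $\sum_v\theta_v=0$, the function $P(\theta)=n^{1-k}\sum_e\ee^{\theta_e}$ is at least $c\|\theta\|_1$. So it has a minimiser $\theta$, and $c\|\theta\|_1\le P(\theta)\le P(0)\le n$. By Lagrange multipliers, $x_e=n^{1-k}\ee^{\theta_e}m/P(\theta)$ is a fractional perfect matching, and it equals $x^G$ by Lemma~\ref{lem:dual}.

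For a suitable constant $L$, all but $cn/2$ vertices have $|\theta_v|\le L$. Hence every vertex lies in at least $cn^{k-1}/2$ edges whose other vertices all have this property. This shows that $P(\theta)=\Theta(n)$, and then $x(v)=1$ gives $\theta_v\le O(1)$ for every $v$. Given these upper bounds, $x(v)=1$ also gives $\theta_v\ge-O(1)$.
\end{proof}

\begin{lemma}\label{lem:diracflex}
For fixed $\gamma>0$, every $(d,\gamma)$-Dirac $k$-graph is $\Omega(1)$-flexible.
\end{lemma}
\begin{proof}
Let $\sum_v\theta_v\ge0$, and let $Y$ consist of the $k\lfloor\eps n\rfloor$ vertices with smallest $\theta_v$, for a small constant $\eps$. Either $Y$ contains all negative entries, or it carries at least a $|Y|/n$ fraction of their sum. In both cases $\sum_{v\notin Y}\theta_v=\Omega(\|\theta\|_1)$. The $k$-graph $G-Y$ is $(d,\gamma/2)$-Dirac, so by \cite[Lemma~3.2]{KSW} it has a fractional perfect matching $y$ with all $y_e=O(n^{1-k})$. Now use $\sum_ey_e\theta_e=\sum_{v\notin Y}\theta_v$.
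\end{proof}

In the range of Theorem~\ref{thm:exact}, flexibility fails only near the space barrier. The proof adapts the reduction in~\cite{AFHRRS}. A related stability theorem of Cao, Liu and Zhang is used in~\cite{HLWY}.

\begin{lemma}\label{lem:stability}
Every sequence of $k$-graphs with $\delta_d(G)>s_d(k,n)$ has a subsequence on which either $G$ is $\Omega(1)$-flexible, or some set of $(1-1/k+o(1))n$ vertices spans $o(n^k)$ edges.
\end{lemma}
\begin{proof}
We have $\delta_1(G)=\Omega(n^{k-1})$. So if the first alternative fails, there are vectors $\theta$ with $\|\theta\|_1=n$, $\sum_v\theta_v\ge0$ and $\sum_e(\theta_e)_+=o(n^k)$. For a constant $L$, every vertex lies in $\Omega(n^{k-1})$ edges whose other vertices have $|\theta_u|\le L$. Hence the entries $\theta_v\ge2kL$ have sum $o(n)$. On a subsequence, the law of a random entry converges to that of a variable $\Theta\le2kL$, with $\E\Theta_+\ge1/2\ge\E(-\Theta)_+$. Let $a>0$ be its essential supremum.

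Put $\ell=k-d$ and $f=1-(1-1/k)^\ell$, and fix $\eps>0$. There are $\Omega(n^d)$ $d$-sets whose entries all exceed $a-\eps$, and only $o(n^k)$ edges have $\theta_e>\eps$. So one of these $d$-sets lies in $(f-o(1))\binom n\ell$ edges with $\theta_e\le\eps$. Letting $n\to\infty$ and then $\eps\to0$, we find that $\ell$ independent copies of $\Theta$ have sum at most $-da$ with probability at least $f$. Thus $Y=1-\Theta/a$, which is nonnegative with mean at most $1$, gives equality in Theorem~\ref{thm:feige} with $\lambda=k$. By Lemma~\ref{lem:equality}, the set $\{v:\theta_v>a/2\}$ has size $(1-1/k+o(1))n$, and it spans $o(n^k)$ edges.
\end{proof}

\section{An upper bound}\label{sec:upper}

The next proof is a version of the random-ordering argument of Radhakrishnan~\cite{Ra}. The case $x^1=0$ suffices everywhere except near the space barrier.

\begin{lemma}\label{lem:upper}
Let $x=x^0+x^1$, where $x^0,x^1$ have disjoint supports, $|x|\le m+O(1)$, $x^0_e=O(n^{1-k})$ and $|x^1|\le\nu=O(n)$. Suppose that either $\nu=O(\ln n)$, or $\nu=\omega(\ln n)$ and $x^1_e=O(n^{2-k}/\nu)$. Then $Z(x)\le n^{O(1)}\ee^{m-n}$.
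\end{lemma}
\begin{proof}
Let $y_1,\dots,y_m$ be weightings with the same support as $x$, and let $p_i=i/m$. For $i=m,\dots,1$, choose an edge on the $ki$ uncovered vertices with probability proportional to $y_i$, stopping if there is none. Fix a perfect matching $M$ of positive weight, and let $j(f)$ be the number of edges of $M$ meeting a $k$-set $f$. The union of $i$ random edges of $M$ contains $f$ with probability at most $p_i^{j(f)}$. Jensen's inequality over the $m!$ orderings of $M$ gives
\[
\ln\Pr[M]\ge\ln m!+\frac1m\sum_i\sum_{e\in M}\ln y_{i,e}-\sum_i\ln\sum_fy_{i,f}\,p_i^{j(f)}.
\]
Applying $\ln a\le\ln(mp_i^k)+a/(mp_i^k)-1$ to the last term, we get
\[
\ln\Pr[M]\ge n+\frac1m\sum_i\sum_{e\in M}\ln y_{i,e}-\Sigma-O(\ln n),\qquad
\Sigma=\frac1m\sum_{i,f}y_{i,f}\,p_i^{j(f)-k}.
\]
As $\sum_M\Pr[M]\le1$, it suffices to make this bound at least $n-m+\sum_{e\in M}\ln x_e-O(\ln n)$. There are $O(n^j)$ sets with $j(f)=j$. So sets of weight $O(n^{1-k})$ with $j(f)<k$ contribute $O(\ln n)$ to $\Sigma$.

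If $\nu=O(\ln n)$, take $y_i=x^0+(\ee p_i)^kx^1$. Then $\frac1m\sum_i\ln y_{i,e}\ge\ln x_e$ and $\Sigma\le m+O(\ln n)$.

Otherwise $x(uv)=O(1/\nu)$. Put $\eps_e=2\ln n\sum_{\{u,v\}\subseteq e}x^1(uv)=o(1)$ and
\[
y_{i,e}=\ee^{\eps_e}\bigl(x^0_e+\ee^{k/\nu}\min(1,\nu p_i)^kx^1_e\bigr).
\]
Since $\int_0^1\ln\min(1,\nu p)\,dp=-1/\nu$, we have $\frac1m\sum_i\ln y_{i,e}\ge\ln x_e+\eps_e$. The sets with $j(f)=k$ contribute at most $m+O(\ln n)$ to $\Sigma$, because $\sum_{u,v}x(uv)x^1(uv)=O(1)$. In the support of $x^1$, the sets with $j(f)=k-1$ contribute at most $\sum_{e\in M}\eps_e$. Those with $j(f)\le k-2$ contribute $O\bigl(\frac1{\nu m}\sum_i\min(p_i^{-2},\nu^2)\bigr)=O(1)$. This gives the required bound.
\end{proof}

\section{The asymptotic formula}\label{sec:formula}

In this section all hypergraphs are $(d,\gamma/2)$-Dirac. Since $\alpha_d(k)\ge1/2$, double counting gives $\delta_1(G)\ge(1/2+\gamma/2)\binom{n-1}{k-1}$, so any two links share $\Omega(n^{k-1})$ sets. Define
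\[
\Psi(G)=\ee^{h(G)-(1-1/k)|V(G)|}(\det Q(G))^{-1/2},\qquad R(G)=\Phi(G)/\Psi(G).
\]
Write $x=x^G$, $Q=Q(G)=I+W$ and $B=I-Q^{-1}$. By Lemmas~\ref{lem:bounded} and~\ref{lem:diracflex}, $x_e=\Theta(n^{1-k})$ on all edges. So $W$ has zero diagonal and entries $W_{uv}=x(uv)=O(1/n)$.

\begin{lemma}\label{lem:gap}
The eigenvalues and the determinant of $Q$ are $\Theta(1)$, and $B$ has entries $O(1/n)$.
\end{lemma}
\begin{proof}
The matrix $Q$ is nonnegative with $Q\one=k\one$, so its largest eigenvalue is $k$. For $g\in\R^V$ we have $g^\top Qg=\sum_ex_eg_e^2$. If $S$ lies in the links of $u$ and $v$, then $(g_u-g_v)^2\le2g_{S+u}^2+2g_{S+v}^2$. Averaging over $S$ and summing over $u,v$ gives $g^\top Qg=\Omega(\|g\|_2^2)$ for $g\perp\one$. It follows that $\ln\det Q=\tr W+O(\tr W^2)=O(1)$. Finally, $B=W-WQ^{-1}W$, and the columns of $W$ have norm $O(n^{-1/2})$.
\end{proof}

For the complete $k$-graph, $\Phi=n!/(m!\,k!^m)$, $\ee^h=\binom{n-1}{k-1}^m$ and $\det Q=k(1-\frac{k-1}{n-1})^{n-1}$. Stirling's formula gives
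\begin{equation}\label{eq:complete}
R(K_n^{(k)})=k\Bigl(1-\frac{(k-1)^2}{12n}+O(n^{-2})\Bigr).
\end{equation}

\subsection{An approximate recursion}

\begin{lemma}\label{lem:recursion}
For every $k$-set $T$ and every edge $f$ of $G-T$, we have $x^{G-T}_f=(1+O(1/n))x_f$. Moreover, there are numbers $\zeta_e=O(1/n)$, with $\sum_{e\ni v}x_e\zeta_e=0$ for all $v$, such that every edge $e$ satisfies
\[
\Psi(G-e)/\Psi(G)=x_e\bigl(1+\zeta_e+O(n^{-2})\bigr).
\]
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to $O(n^{-2})$. Let $V'=V\setminus T$ and $x'=x^{G-T}$. Note that $BQ=W$ and $BW=W-B$.

\step{The weights.} By Lemma~\ref{lem:bounded}, $x'_f=x_f\ee^{\theta_f}$ for a vector $\theta$ with bounded entries, which we take to vanish on $T$. For $v\in V'$, the equation $x'(v)=x(v)$ says that
\[
\sum_{v\in f\subseteq V'}x_f(\ee^{\theta_f}-1)=\sum_{f\ni v,\ f\cap T\ne\emptyset}x_f\approx(W\one_T)_v=O(1/n).
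\]
Write $\ee^{\theta_f}-1=\kappa_f\theta_f$ with $\kappa_f=\Theta(1)$. The left side is $(\tilde Q\theta)_v$, where $\tilde Q=\sum_{f\subseteq V'}\kappa_fx_f\one_f\one_f^\top$. This matrix has eigenvalues $\Theta(1)$, by Lemma~\ref{lem:gap} for $G-T$, and off-diagonal entries $O(1/n)$. Hence $\|\theta\|_2=O(n^{-1/2})$, and then $\|\theta\|_\infty=O(1/n)$. This proves the first assertion. It also shows that $Q\theta-W\one_T$ has entries $O(n^{-2})$ on $V'$ and $O(1/n)$ on $T$. Multiplying by $Q^{-1}=I-B$ gives $\theta_v\approx(B\one_T)_v$ for $v\in V'$.

\step{The entropy.} By inclusion--exclusion, $\sum_{f\subseteq V'}x_f\approx m-k+\frac12\one_T^\top W\one_T$. On the other hand, expanding $x_f=x'_f\ee^{-\theta_f}$ gives
\[
\sum_{f\subseteq V'}x_f\approx m-1-\sum_v\theta_v+\tfrac12\theta^\top Q\theta\approx m-1-\sum_v\theta_v+\tfrac12\one_T^\top(W-B)\one_T.
\]
So if $T$ is an edge, Lemma~\ref{lem:dual} yields
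\begin{equation}\label{eq:dh}
h(G-T)-h(G)=\ln x_T-\sum_v\theta_v\approx\ln x_T-(k-1)+\tfrac12\one_T^\top B\one_T.
\end{equation}

\step{The determinant.} Let $Q_0$ be the principal submatrix of $Q$ on $V'$. By Jacobi's identity, $\det Q_0/\det Q$ is the principal minor of $I-B$ on $T$, so its logarithm is $\approx-\sum_{a\in T}B_{aa}$. By the Schur complement formula, $(Q_0^{-1})_{ab}\approx(I-B)_{ab}$. The matrix $D=Q(G-T)-Q_0$ has zero diagonal and entries $O(n^{-2})$. Therefore
\[
\ln\frac{\det Q(G-T)}{\det Q_0}\approx\tr(Q_0^{-1}D)\approx-\sum_{a,b\in V'}B_{ab}D_{ab}.
\]
Put $y=B\one_T-\one_T=-Q^{-1}\one_T$. For $a\ne b$, the sum $\sum_{f\ni a,b}x_fy_f$ equals $D_{ab}+O(n^{-3})$ if $a,b\in V'$. It equals $-W_{ab}+O(n^{-2})$ if exactly one of $a,b$ is in $T$, and it is $O(1/n)$ if both are. Let $\beta_f=\sum B_{ab}$, summed over ordered pairs of distinct $a,b\in f$, and let $z=\sum_fx_f\beta_f\one_f$. Since $(BW)_{aa}=-B_{aa}$,
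\[
-z^\top Q^{-1}\one_T=\sum_fx_f\beta_fy_f\approx\sum_{a,b\in V'}B_{ab}D_{ab}+2\sum_{a\in T}B_{aa}.
\]
Altogether, $\ln\det Q(G-T)-\ln\det Q\approx\sum_{a\in T}B_{aa}+z^\top Q^{-1}\one_T$. With \eqref{eq:dh}, this proves the stated estimate for $\zeta_e=\frac12(\beta_e-\one_e^\top Q^{-1}z)=O(1/n)$. Finally, $2\sum_ex_e\zeta_e\one_e=z-QQ^{-1}z=0$.
\end{proof}

\subsection{A contraction argument}
For $0\le j\le J=\lfloor\sqrt n\rfloor$, let $\mathcal D_j$ be the class of $k$-graphs with $n-kj$ vertices and minimum $d$-degree at least $(\alpha_d(k)+\gamma)\binom{n-d}{k-d}-kjn^{k-d-1}$. These classes are closed under adding edges, and deleting $k$ vertices maps $\mathcal D_j$ into $\mathcal D_{j+1}$. Call $G,G'\in\mathcal D_i$ \emph{adjacent} if $G-u=G'-u'$ for some vertices $u,u'$. Let $\Delta_j$ be the maximum of $|R(G)-R(G')|$ over adjacent pairs with $i\le j$. Completing the links one at a time and using \eqref{eq:complete}, we see that
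\begin{equation}\label{eq:replace}
R(G)=k+O(n\Delta_j+1/n)\qquad\text{for }G\in\mathcal D_j.
\end{equation}

\begin{lemma}\label{lem:contract}
There is a constant $t$ such that $\Delta_j\le\frac12\Delta_{j+t+1}+O(n^{-2})$ whenever $j+t+1\le J$.
\end{lemma}
\begin{proof}
We indicate dependence on $t$ explicitly. Let $\Delta=\Delta_{j+t+1}+n^{-2}$ and $\eta=\Delta/n+n^{-2}$. Let $\eps=\Delta/\sqrt t+C_t(\Delta/\sqrt n+n^{-2})$, where $C_t$ is large in terms of $t$. It suffices to prove that $\Delta_j=O(\eps)$ and then take $t$ large.

\step{Harmonicity.} Let $H\in\mathcal D_i$ with $i\le j+t$. The values $R(H-T)$, over all $k$-sets $T$, differ by at most $k\Delta$. So the identity $\Phi(H)=\sum_{e\ni v}\Phi(H-e)$, Lemma~\ref{lem:recursion} and \eqref{eq:replace} give
\begin{equation}\label{eq:harm}
R(H)=\sum_{e\ni v}x^H_eR(H-e)+O(\eta)\qquad\text{for every vertex }v.
\end{equation}
Now fix $G\in\mathcal D_i$ with $i\le j$, and let $x=x^G$. Consider multisets $X$ of vertices whose size is a multiple of $k$ and at most $k(t+1)$. Put $\rho(X)=R(G-X)$ if $X$ has no repetitions, and $\rho(X)=R(G)$ otherwise. All these values are $R(G)+O_t(\Delta)$. Let $e,e_1,\dots,e_t$ be independent random edges, drawn proportionally to $x$. Averaging \eqref{eq:harm} over $v$ and using the first part of Lemma~\ref{lem:recursion}, we get
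\begin{equation}\label{eq:harm2}
\E\rho(X+e)=\rho(X)+O_t(\eta)\qquad\text{for }|X|\le kt.
\end{equation}

\step{Second differences are small.} Fix vertices $a,b$. For a $(k-1)$-set $Y$ avoiding them, put $D_Y(X)=\rho(Y+a+X)-\rho(Y+b+X)$. The variable $D=D_Y(e_1+\dots+e_t)$ is always $O_t(\Delta)$, and $|D|\le\Delta$ with probability $1-O_t(1/n)$. By independence and symmetry, $\Var\E[D\mid e_1]\le\Var(D)/t$. By \eqref{eq:harm2}, $\E[D\mid e_1]=D_Y(e_1)+O_t(\eta)$ and $\E D=D_Y(\emptyset)+O_t(\eta)$. Hence
\begin{equation}\label{eq:DY}
\E\bigl(D_Y(e)-D_Y(\emptyset)\bigr)^2=O(\eps^2).
\end{equation}
If $|Y_0|=k-2$ and $S$ lies in the links of $c$ and $c'$, then $D_{Y_0+c}(S+c')=D_{Y_0+c'}(S+c)$. Choose $c,c'$ uniformly, and $S$ uniformly in their common link. Given $c$, the law of $S+c'$ is at most a constant multiple of the law of $e$, and symmetrically. So we can apply \eqref{eq:DY} on both sides. Writing $\phi(v_1,\dots,v_k)=\rho(v_1+\dots+v_k)-R(G)$, we obtain, for every fixed $a$,
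\begin{equation}\label{eq:second}
\E\bigl(\phi(a,c,Y_0)-\phi(b,c,Y_0)-\phi(a,c',Y_0)+\phi(b,c',Y_0)\bigr)^2=O(\eps^2).
\end{equation}
Here all other arguments are independent uniform vertices; repetitions contribute only $O_t(\Delta^2/n)$.

\step{First differences are small.} Use $L^2$ norms for the uniform probability measure, and take the Efron--Stein orthogonal decomposition~\cite{ES} of the symmetric function $\phi$. The average of the left side of \eqref{eq:second} over $a$ is four times the total squared norm of the components involving both of the first two coordinates. Hence $\phi(v_1,\dots,v_k)=\sum_ig_{v_i}+\chi(v_1,\dots,v_k)$ for some $g\in\R^V$, with $\|\chi\|=O(\eps)$. By \eqref{eq:harm}, $(Qg)_v=-\sum_{e\ni v}x_e\chi(e)+O(\eta)$, so $\|Qg\|=O(\eps)$. Lemma~\ref{lem:gap} gives $\|g\|=O(\eps)$, and thus $\|\phi\|=O(\eps)$.

Finally, suppose that $G-u=G'-u'$, and let $S$ be a uniform $(k-1)$-tuple of vertices of $G$. By \eqref{eq:second} with $a=u$ and the Efron--Stein inequality, $\E_b\Var_S(\phi(u,S)-\phi(b,S))=O(\eps^2)$. As $\|\phi\|=O(\eps)$, it follows that $\Var_S\phi(u,S)=O(\eps^2)$. By \eqref{eq:harm} at $u$ and at $u'$, each of $R(G)$ and $R(G')$ is, up to $O(\eta)$, an average of $R(G-u-S)$ under a law of bounded density. By Cauchy--Schwarz, both are within $O(\eps)$ of $R(G)+\E_S\phi(u,S)$.
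\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By \eqref{eq:PhiZ} and Lemmas~\ref{lem:upper} and~\ref{lem:gap}, $0\le R\le n^{O(1)}$ on all the classes, so $\Delta_J\le n^{O(1)}$. Iterating Lemma~\ref{lem:contract} gives $\Delta_0=O(n^{-2})$. Now \eqref{eq:replace} gives $R(G)=k+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The matrix $Q(G)$ has trace $n$ and an eigenvalue $k$, so $\det Q(G)\le\det Q(K_n^{(k)})$ by the AM--GM inequality. For $d\ge k/2$, \cite[Theorem~6.1]{KSW} states that $h(G)\ge m\ln\bigl(p\binom{n-1}{k-1}\bigr)$, which equals $h(K_n^{(k)})+m\ln p$. Apply Theorem~\ref{thm:formula} to $G$ and to $K_n^{(k)}$.
\end{proof}

\section{A reweighted random greedy process}\label{sec:process}

In this section we prove a general lower bound on $Z(x)$. Divisibility is handled through lattices of edge types, following Keevash, Knox and Mycroft~\cite{KKM}.

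\begin{definition}[Types and linked sets]
Given a partition $V_1,\dots,V_r$ of $V$, with $r$ fixed, the \emph{type} of a set $S$ is $\ii(S)=(|S\cap V_j|)_{j\le r}$. We write $x^\tau$ for the restriction of $x$ to sets of type $\tau$, and call $\tau$ \emph{heavy} if $|x^\tau|=\omega(\ln n)$. A nonempty set $U$ is \emph{linked} in a $k$-graph $H$ if, for all $u,v\in U$, there are $\Omega(n^{2k-1})$ triples $(S,w,S')$ with $w\in U$ such that $S+u$, $S+w$, $S'+w$ and $S'+v$ are edges of $H$.
\end{definition}

A linked set has size $\Omega(n)$, and it stays linked when $o(n)$ vertices are deleted. A linked part also stays linked when we delete a type having $o(n^k)$ edges, since $S+u$ and $S+w$ have the same type.

\begin{proposition}\label{prop:lower}
Let $x$ be a weighting, and let each part be designated \emph{ordinary} or \emph{special}. Suppose that:
\begin{enumerate}[{\upshape(P1)}]
\item $x(v)\le1+o(1)$ for all $v$, and $\sum_v|x(v)-1|=O(\ln n)$;
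\item $x(uv)=o(1/\ln n)$ for all $u,v$, and $\sum_{u,v}x(uv)^2=O(1)$;
\item each ordinary part is linked in a $k$-graph $H$ on the ordinary vertices whose edges, called \emph{plain}, have weight $\Theta(n^{1-k})$;
\item each special part $V_j$ has a \emph{special type} $\tau_j$, consisting of one vertex of $V_j$ and $k-1$ ordinary vertices, such that $x^{\tau_j}(g)=\Omega(1)$ for all $g\in V_j$;
\item $\ii(V)$ lies in the lattice $\Lambda$ generated by the heavy types and the special types.
\end{enumerate}
Then $Z(x)\ge n^{-O(1)}\ee^{m-n}$.
\end{proposition}

\begin{proof}
We may assume that every type that is not heavy has weight $O(\ln n)$.

\step{Rounding.} The vector $\ii(V)-\sum\lfloor|x^\tau|\rfloor\tau$, summed over heavy and special types, lies in $\Lambda$ and has norm $O(\ln n)$. So for these types there are integers $N_\tau=|x^\tau|+O(\ln n)$ with $\sum N_\tau\tau=\ii(V)$. Rescale each heavy non-special type to have weight $N_\tau$, and delete the other non-special types. Then multiply the edges of special type at each special vertex $g$ by the factor $\kappa_g$ that makes $x(g)=1$. Each $\tau_j$ now automatically has weight $N_{\tau_j}$.

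We have $1-o(1)\le\kappa_g=O(1)$ and $\sum_g|\kappa_g-1|=O(\ln n)$. By (P2), the last operation changes $x(v)$ by $o(1)$ for ordinary $v$. So (P1)--(P4) still hold. A perfect matching with exactly $N_\tau$ edges of each type $\tau$ has gained at most a factor $n^{O(1)}$ in weight, and we will count only such matchings.

\step{Items.} Fix a small constant $c>0$. Consider pairs $I=(S,j)$ such that $S+v$ is plain for at least $cn$ vertices $v\in V_j$. Sort them into \emph{groups} according to $(\ii(S),j)$, and discard the groups with fewer than $cn^{k-1}$ members. The remaining pairs are the \emph{open items}. If $c$ is small, then for any $u,v$ in an ordinary part $V_j$, both $(S,j)$ and $(S',j)$ are open items for at least half of the linking triples.

For an open item $I=(S,j)$, put $S_I=S$. Define a weight $y_I$, and a probability distribution $\rho_I$ on those $v\in V_j$ with $S+v$ plain, by $y_I\rho_I(v)=a\,x_{S+v}$. Here $a\in[\frac1{4k},\frac1{2k}]$ is chosen for each group to make its total weight an integer. Then $\rho_I(v)=\Theta(1/n)$ on its support, and $\bar c_v:=\sum_Iy_I\rho_I(v)=\Omega(1)$ for every ordinary $v$.

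Each edge $e$ is also a \emph{closed item}, with $S_e=e$. It receives the remaining weight $y_e\ge x_e/2$, so that
\begin{equation}\label{eq:split}
x_e=y_e+\sum_{I\text{ open},\ S_I+v=e}y_I\rho_I(v).
\end{equation}
The closed items of each non-special type form a group. Every group $\Gamma$ has integer weight $N_\Gamma=\omega(\ln n)$, and $N_\Gamma=\Omega(n)$ for open groups.

\step{Steps.} Each group $\Gamma$ is given $N_\Gamma$ \emph{group steps} $i$, in which its items have weights $\pi_i(I)=y_I/N_\Gamma$. After all the group steps, each special vertex $g$ has its \emph{own step}, in which the edges of special type at $g$ have weights $\pi_i(e)=x_e$. Let $\pi_i(u)$ and $\pi_i(uv)$ be the weights of the items with $u\in S_I$ and with $u,v\in S_I$. By convention, these are zero in the own step of $u$ or $v$. Put $\omega_{uv}=\sum_i(\pi_i(uv)+\pi_i(u)\pi_i(v))$. By (P1) and (P2), for some $\delta=o(1/\ln n)$,
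\begin{equation}\label{eq:pi}
x(uv),\,\pi_i(u),\,\omega_{uv}\le\delta,\qquad\sum_{i,u}\pi_i(u)^2=O(1),\qquad\sum_{u,v}\omega_{uv}^2=O(1),\qquad\sum_{u,v}\omega_{uv}=O(n).
\end{equation}

A \emph{run} selects one item in each step so that the sets $S_I$ are disjoint, except that the own step of an already covered vertex is skipped. Let $N^*=\sum_jN_{\tau_j}$. Since $\sum N_\tau\tau=\ii(V)$, a run performs exactly $N^*$ own steps, and $m$ steps in all. Its uncovered set $U$ has exactly as many vertices in $V_j$ as there are selected open items $(S,j)$. Let $\Pi$ be the product, over ordinary parts, of the permanents of the corresponding square matrices $(\rho_I(v))$. Expanding each $x_e$ by \eqref{eq:split}, we see that our perfect matchings have total weight at least
\[
P\prod_\Gamma\frac{N_\Gamma^{N_\Gamma}}{N_\Gamma!}\ge n^{-O(1)}\ee^{m-N^*}P,\qquad\text{where }P=\sum_{\text{runs}}\Pi\prod_i\pi_i(I_i).
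\]
It remains to show that $\ln P\ge N^*-n-O(\ln n)$.

\step{The process.} We generate a random run. Initially $q_v=1$ for all $v$. Put $\xi_v=1/q_v$ while $v$ is uncovered and $\xi_v=0$ afterwards, and let $\xi_S=\prod_{v\in S}\xi_v$. Write $\xi_S(i)$ for the value just before step $i$. Unless step $i$ is skipped, it selects $I$ with probability
\[
\pi_i(I)\xi_{S_I}(i)/\mu_i,\qquad\text{where }\mu_i=\sum_I\pi_i(I)\xi_{S_I}(i).
\]
If $v$ had conditional probability $p_v$ of being covered in this step and remains uncovered, we multiply $q_v$ by $1-p_v$. Otherwise $q_v$ is unchanged. Thus $\xi_v$ is a martingale, up to the own step of $v$ if it has one.

Let $f_{i,v}=\sum_{I:v\in S_I}\pi_i(I)\xi_{S_I\setminus\{v\}}(i)$, taken as zero in the own step of $v$. While $v$ is uncovered,
\begin{equation}\label{eq:q}
q_v=1-\sum_if_{i,v}/\mu_i,
\end{equation}
summed over the steps performed so far. Put $\bar q_v=1-\sum_i\pi_i(v)$. This equals $\bar c_v+1-x(v)$ for ordinary $v$, and $x^{\tau_j}(v)$ for $v$ in a special part $V_j$. So $\bar q_v\ge c_0$ for a constant $c_0>0$. We freeze the process if some $q_v$ drops below $c_0/2$, or if a step about to be performed has $|\mu_i-1|>1/2$. Then always $\xi_v=O(1)$, and $p_v=O(\pi_i(v))$ outside the own step of $v$.

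\step{Tracked statistics.} A \emph{statistic} is a sum $T=\sum_la_l\xi_{S_l}(i_l)$, with deterministic $a_l\ge0$, sets $S_l$ of size at most $k$ and times $i_l$ (possibly the end), such that no vertex of $S_l$ has its own step before $i_l$. We require its \emph{nominal value} $\bar T=\sum_la_l$ to be $O(1)$. Let $a(u)$ and $a(uv)$ be the sums of $a_l$ over $S_l\ni u$ and over $S_l\ni u,v$, and put $\dr(T)=\sum_{u,v}a(uv)\omega_{uv}$.

In step $i$, the quantity $\xi_S$ either drops to zero or is divided by $\prod_{v\in S}(1-p_v)$. By inclusion--exclusion, its expected change is $O\bigl(\sum_{u\ne v\in S}(\pi_i(uv)+\pi_i(u)\pi_i(v))\bigr)$. Hence $T-\bar T$ is the sum of a term $O(\dr(T))$ and a martingale. The martingale has increments $O(b)$, where $b=\max_ua(u)$, and its conditional variances sum to $O(\sum_{i,u}\pi_i(u)a(u)^2)=O(\sum_ua(u)^2)=O(b)$. Consequently
\begin{equation}\label{eq:moments}
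\E T=\bar T+O(\dr(T)),\qquad\E(T-\bar T)^2=O\Bigl(\dr(T)+\sum_ua(u)^2\Bigr).
\end{equation}
If $b=O(\delta)$, Freedman's inequality shows that with probability at least $1-n^{-10k}$,
\begin{equation}\label{eq:conc}
T-\bar T=O\bigl(\dr(T)+\sqrt{b\ln n}\bigr)=o(1).
\end{equation}
Call $T$ \emph{smooth} if $a(u)=O(1/n)$ and $a(uv)=O(n^{-2})$. Then $\dr(T)=O(1/n)$, and the error in \eqref{eq:conc} is $O(\sigma)$, where $\sigma=\sqrt{(\ln n)/n}$.

Let $\mathcal E$ be the event that all the concentration estimates used below hold. There are $O(n^k)$ of them, so $\Pr[\mathcal E]\ge1-n^{-10}$. All variables whose expectations we take are $O(n)$, so conditioning on $\mathcal E$ changes these expectations by $o(1)$. We write $\E'$ for expectation given $\mathcal E$.

\step{Control of the process.} Apply \eqref{eq:conc} to the statistics $f_v=\sum_if_{i,v}$ and $\hat\mu_i$. Here $\hat\mu_i=\mu_i$ for a group step, with nominal value $1$. For the own step of $g$, we let $\hat\mu_i=\sum_e\pi_i(e)\xi_{e\setminus\{g\}}(i)$, with nominal value $\bar q_g$; if this step is performed then $\mu_i=\hat\mu_i/q_g$. On $\mathcal E$, group steps have $\mu_i=1+o(1)$. Only group steps affect $q_g$, so by \eqref{eq:q} the same is true of performed own steps. By \eqref{eq:q} again, $q_v\ge\bar q_v-o(1)$ throughout. Thus the process never freezes, and finally $q_v=\bar q_v+o(1)$ for $v\in U$.

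Summed over all the statistics $f_v$ and $\hat\mu_i$, the coefficients $a(uv)$ total $O(x(uv))$. So by (P2), \eqref{eq:pi} and Cauchy--Schwarz, the quantities $\dr(T)$ and $\sum_ua(u)^2$ total $O(1)$. Hence $\sum_T\E(T-\bar T)^2=O(1)$. If $v$ survives to its own step or to the end, then \eqref{eq:q} gives
\[
(q_v-\bar q_v)^2=O\Bigl((f_v-\bar f_v)^2+\sum_{i\text{ performed}}\pi_i(v)(\mu_i-1)^2\Bigr).
\]
We sum this first over special vertices, which controls the own steps, and then over $U$. The result is
\begin{equation}\label{eq:L2}
\E'\sum_{i\text{ performed}}(\mu_i-1)^2=O(1),\qquad\E'\sum_{v\in U}(q_v-\bar q_v)^2=O(1).
\end{equation}

\step{Completing the open items.} For open steps, $\mu_i$ is smooth. If $0\le\psi(I)=O(1/n)$ for all open items, then $\sum_{i\text{ open}}\sum_I\pi_i(I)\psi(I)\xi_{S_I}(i)$ is smooth too. Applying Freedman's inequality also to the selected values $\psi(I_i)$ minus their conditional means, we get
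\[
\sum_{i\text{ open}}\psi(I_i)=\sum_Iy_I\psi(I)+O(\sigma).
\]
We use this for $\psi(I)=\rho_I(v)$ and $\psi(I)=n\rho_I(u)\rho_I(v)$. The first choice shows that the column sum $c_v=\sum_{i\text{ open}}\rho_{I_i}(v)$ is $\bar c_v+O(\sigma)$. Put $\Sigma=\sum_{v\in U}(c_v-q_v)^2$. Since $\bar c_v-\bar q_v=x(v)-1$, we have $\Sigma=o(n)$ on $\mathcal E$, and $\E'\Sigma=O(\ln n)$.

For an ordinary part $V_j$, consider the square matrix $A=(\rho_I(v)/c_v)$. It has order $\Theta(n)$ and column sums $1$. As the final value of $\sum_v\rho_I(v)\xi_v$ is a smooth statistic, the row sums are $1+O(\sigma+\sqrt{\Sigma/n})$. Join $u,w\in V_j$ if $\sum_Iy_I\rho_I(u)\rho_I(w)\ge c'/n$, for a small constant $c'$. By linkedness, any two vertices have $\Omega(n)$ common neighbours. The average of $\xi_w$ over these neighbours is smooth, so $\Omega(n)$ of them lie in $U$. By the second choice of $\psi$, $(A^\top A)_{uw}=\Omega(1/n)$ for joined $u,w\in U$. Averaging $(\phi_u-\phi_v)^2\le2(\phi_u-\phi_w)^2+2(\phi_w-\phi_v)^2$ over common neighbours $w$ now verifies the hypothesis of Lemma~\ref{lem:per}. So on $\mathcal E$,
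\[
\ln\Pi\ge\sum_{v\in U}\ln c_v-|U|-O(\ln n+\Sigma).
\]

\step{Computing the weight.} A run has probability $\prod_i(\pi_i(I_i)/\mu_i)\prod_{v\notin U}q_v^{-1}$, where $i$ ranges over the performed steps. Hence $P\ge\Pr[\mathcal E]\,\E'\bigl[\Pi\prod_i\mu_i\prod_{v\notin U}q_v\bigr]$. Use Jensen's inequality, and expand $\ln\mu_i$ and $\ln(c_v/q_v)$ to first order. By \eqref{eq:L2} and the bound on $\E'\Sigma$,
\[
\ln P\ge\E'\sum_{i\text{ performed}}(\mu_i-1)+\E'\Bigl[\sum_{v\in V}\ln q_v-|U|\Bigr]+\E'\sum_{v\in U}\Bigl(\frac{c_v}{q_v}-1\Bigr)-O(\ln n).
\]
Skipped steps have $\mu_i=0$, so the first sum is $\sum_i\mu_i-m$. The nominal values of the statistics $\mu_i$ total $m$, so the first term is $O(1)$ by \eqref{eq:moments}.

For the second term, consider $\ln q_v-\one[v\text{ is uncovered}]$. It starts at $-1$, and its expected change in a step is $p_v+(1-p_v)\ln(1-p_v)\ge0$. In a performed own step of $v$ it increases by $1$. So the second term is at least $N^*-n-o(1)$.

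For the third term, $\sum_{v\in U}c_v/q_v=\sum_{i\text{ open}}\sum_v\rho_{I_i}(v)\xi_v$, with $\xi_v$ taken at the end. Each $\xi_v$ here is a martingale, and it does not decrease in step $i$ if $\rho_{I_i}(v)>0$. So the $i$th summand has expectation at least $\E'[\mu_i'/\mu_i]-O(1/n)$, where $\mu_i'=\sum_{I,v}\pi_i(I)\rho_I(v)\xi_{S_I+v}(i)$. Both $\mu_i$ and $\mu_i'$ are smooth with nominal value $1$. Therefore $\E'[\mu_i'/\mu_i]=1+\E'[\mu_i'-\mu_i]+O(\sigma^2)=1+O(\sigma^2)$. There are $|U|$ open steps, so the third term is at least $-O(\ln n)$. This completes the proof.
\end{proof}

\begin{corollary}\label{cor:lower}
In Proposition~\ref{prop:lower}, one may replace {\upshape(P5)} by the assumption that $\Lambda$ has rank $r$ and some perfect matching $M$ has all its edge weights at least $n^{-O(1)}$.
\end{corollary}
\begin{proof}
Take a minimal $M_0\subseteq M$ whose types sum to $\ii(V)$ modulo $\Lambda$. By the pigeonhole principle applied to partial sums, $|M_0|<[\mathbb Z^r:\Lambda]=O(1)$. Apply the proposition after deleting the vertices of $M_0$.
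\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Consider a sequence of $k$-graphs $G$ with $\delta_d(G)>s_d(k,n)$, each with a perfect matching $M$. We treat the two alternatives of Lemma~\ref{lem:stability} in turn.

\subsection{Flexible hypergraphs}
Suppose that $G$ is $c$-flexible, and let $x=x^G$. By Lemma~\ref{lem:bounded} and \eqref{eq:PhiZ}, $x_e=\Theta(n^{1-k})$ and $\Phi(G)=\ee^{h(G)}Z(x)$. Lemma~\ref{lem:upper} gives the upper bound.

For the lower bound, we first show by dependent random choice~\cite{FS} that every set $Y$ of at least $cn/2$ vertices has a linked subset. Call two vertices \emph{far} if their links share fewer than $\beta n^{k-1}$ sets, for a small constant $\beta$. Let $N$ consist of the vertices of $Y$ whose link contains a uniformly random $(k-1)$-set. Then $\E|N|^2\ge c^2|Y|^2$, while $N$ contains $O(\beta)|Y|^2$ ordered far pairs in expectation. So in some outcome $|N|\ge c|Y|/2$ and there are at most $|N|^2/100$ such pairs. Delete the vertices that are far from more than $|N|/10$ members of $N$. For any two remaining vertices, at least $7|N|/10$ remaining vertices are far from neither. So the remaining set is linked.

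Remove linked sets, as ordinary parts, until fewer than $cn/2$ vertices are left, and call these vertices special. Each has at least $cn^{k-1}/2$ sets of ordinary vertices in its link. Divide the special vertices into parts according to the most common type of these sets. Now (P1)--(P4) hold.

By Corollary~\ref{cor:lower}, it remains to show that $\Lambda$ has full rank. The special types account for the special coordinates, so it suffices that the heavy types avoiding special parts span the ordinary coordinates. If they do not, there is a nonzero $\theta\in\R^V$, constant on parts and zero on special vertices, with $\theta_e=0$ on all edges of these types. We may assume that $\sum_v\theta_v\ge0$. The other edges on ordinary vertices number $o(n^k)$, and each ordinary vertex lies in at most $cn^{k-1}/2$ edges with a special vertex. Hence $\sum_e(\theta_e)_+\le(c/2+o(1))n^{k-1}\|\theta\|_1$, contradicting flexibility.

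\subsection{Hypergraphs near the space barrier}
Now suppose that a set $B_0$ of $(1-1/k+o(1))n$ vertices spans $o(n^k)$ edges, and let $A_0=V\setminus B_0$. Lemma~\ref{lem:dual}, with $\eps=n^{-2}$, gives a product weighting $x_e=n^{1-k}\prod_{v\in e}\lambda_v$ with $|x(v)-1|\le n^{-2}$ and $\Phi(G)=\ee^{h(G)+O(1)}Z(x)$.

\step{The partition.} By the degree condition, almost every $d$-set in $B_0$ forms an edge with almost every $(k-d)$-set meeting $A_0$. If $k\ge3$, then $\Omega(n^k)$ edges have at least two vertices in $A_0$. For $d=1$ we have just seen this, and for $d\ge2$ it follows by considering $d$-sets in $A_0$. If $k=2$ and $A_0$ spans $o(n^2)$ edges, the two sides play symmetric roles. In that case we assume that the median of $\lambda$ on $B_0$ is at least its median on $A_0$.

The number of $(k-d)$-sets with at least two vertices in $A_0$ is $s_d(k,n)-\Omega(n^{k-d})$. Adding $d-1$ vertices of $B_0$ to a given vertex, we see that every link contains at least $c_1n^{k-1}$ sets with at most one vertex in $A_0$, where $c_1>0$ depends only on $k$. Fix $\eta>0$ small in terms of $k$. Let $A$ consist of the vertices whose link contains at least $\eta n^{k-1}$ subsets of $B_0$, and let $B=V\setminus A$. Then $|A\triangle A_0|=o(n)$.

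Call a $k$-set \emph{pure} if it has exactly one vertex in $A$. All but $o(n^k)$ pure sets are edges, every vertex lies in at least $\eta n^{k-1}/2$ pure edges, and $G[B]$ has maximum degree at most $2\eta n^{k-1}$. Put $t=m-|A|=o(n)$. If $t\ge2$, then
\[
\delta_d(G[B])>\binom{n-m+t-d}{k-d}-\binom{n-m+1-d}{k-d},
\]
so $G[B]$ has at least $c_2tn^{k-1}$ edges, where $c_2>0$ depends only on $k$. As $\eta$ is small,
\begin{equation}\label{eq:supply}
\text{if $t\ge2$, then $\Omega(tn^{k-1})$ edges of $G[B]$ avoid any given $4kt$ vertices.}
\end{equation}
Let $\nu_1$ be the weight of $G[B]$, let $\nu_2=\sum_e(|e\cap A|-1)_+x_e$, and let $\nu=\nu_1+\nu_2+1$. Summing $x(v)$ over $A$ gives
\begin{equation}\label{eq:balance}
\nu_1-\nu_2=t+o(1).
\end{equation}

\begin{lemma}\label{lem:structure}
We can write $x_e=n^{1-k}s^{1-|e\cap A|}\prod_{v\in e}w_v$, with $s=\Omega(1)$ and $\Omega(1/s)\le w_v\le O(1)$. For each $v$, the edges that contain $v$ and meet $A$ have total weight $\Theta(w_v)$.
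\end{lemma}
\begin{proof}
Fix a small constant $\eps>0$. Let $T$ consist of the $\lceil\eps n\rceil$ vertices with largest $\lambda_v$ in each of $A$ and $B$, and let $\alpha$ and $\beta$ be the least values of $\lambda$ on $T\cap A$ and $T\cap B$. Almost all pure subsets of $T$ are edges, so $\alpha\beta^{k-1}=O(1)$.

If $\beta=O(1)$, the edges of $G[B]$ avoiding $T$ weigh $o(n)$, so $\nu_1\le3\eps n$. If $\beta\to\infty$, then $\alpha^j\beta^{k-j}\to0$ for $j\ge2$, so $\nu_2\le3k\eps n$. In both cases \eqref{eq:balance} shows that the edges which are not pure or meet $T$ weigh at most $10k\eps n$. Hence all but $40k^2\eps n$ vertices are \emph{good}, meaning that they have weight at least $1/2$ on pure edges avoiding $T$. A good $v\in A$ satisfies $1/2\le\lambda_v\beta^{k-1}\le\alpha\beta^{k-1}$. So $\alpha\beta^{k-1}=\Theta(1)$ and $\lambda_v=\Theta(\alpha)$. Similarly $\lambda_v=\Theta(\beta)$ for good $v\in B$.

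As $\eps$ is small, every vertex lies in $\Omega(n^{k-1})$ pure edges whose other vertices are good. Thus $\lambda_v=O(\alpha)$ on $A$ and $\lambda_v=O(\beta)$ on $B$. This gives the stated form with $s=\beta/\alpha$, where $w_v=O(1)$ for all $v$ and $w_v=\Theta(1)$ for good $v$. If $\Omega(n^k)$ edges have at least two vertices in $A$, then for small $\eps$ so do $\Omega(n^k)$ edges on good vertices, and $|x|=O(n)$ forces $s=\Omega(1)$. Otherwise $s=\Omega(1)$ by our assumption on medians. The last assertion of the lemma now follows, and $x(v)=O(sw_v)$ gives $w_v=\Omega(1/s)$.
\end{proof}

\step{Special vertices.} Let $X=\{v\in B:w_v\le\kappa\}$ for a small constant $\kappa>0$, and let $B'=B\setminus X$. We may assume that either $s=O(1)$ and $X=\emptyset$, or $s\to\infty$. Each vertex of $X$ has weight at least $3/4$ in $G[B]$, so $|X|\le2k\nu_1$.

Suppose that $s\to\infty$. We cannot have both $t\ge2$ and $\nu_1<2t$: then $|X|\le4kt$, and \eqref{eq:supply} would give $\nu_1=\Omega(st)$. So \eqref{eq:balance} implies that $\nu_1\le2\nu_2+2$. Since $\nu_2=O(n/s)$, in either case we have $\nu=O(1+n/s)$, with a constant independent of $\kappa$, and $|X|=o(n)$.

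The upper bound in Theorem~\ref{thm:exact} now follows from Lemma~\ref{lem:upper}, with $x^1$ the restriction of $x$ to $G[B]$.

For the lower bound, regard $A$ and $B'$ as ordinary parts and $X$ as special. The plain edges are the pure edges avoiding $X$. Both ordinary parts are linked, since each ordinary vertex lies in $\Omega(n^{k-1})$ plain edges, and almost every vertex lies in only $o(n^{k-1})$ pure non-edges. The special type has one vertex in $X$ and $k-1$ in $B'$. When $\nu\to\infty$, we have $s=O(n/\nu)$, and the following hold.
\begin{enumerate}[(a)]
\item All edge weights are at least $n^{-O(1)}$, and $x(uv)=O(w_uw_v/\nu)$. Edges meeting $A$ contribute only $O(1/n)$ to $x(uv)$, so $\sum_{u,v}x(uv)^2=O(1)$.
\item For $g\in X$, the edges of special type at $g$ avoiding any given $3k^2\nu$ other vertices weigh at least $1/2$. This follows from $x(gu)=O(\kappa/\nu)$ and $|X|\le2k\nu$, as $\kappa$ is small.
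\item Some non-pure type $\tau$ avoiding $X$ has weight $\Omega(\nu)$. This is clear if $s=O(1)$. If $s\to\infty$, then $\nu_2=\Omega(\nu)$, and the edges with at least two vertices in $A$ weigh $O(1/s)$ at each vertex. So those meeting $X$ weigh $o(\nu)$, and we take $\tau$ with at least two vertices in $A$.
\end{enumerate}

\step{The case $\nu=\omega(\ln n)$.} Conditions (P1)--(P4) hold by (a) and (b). The plain type and $\tau$ are heavy, and together with the special type they span $\R^3$. Corollary~\ref{cor:lower} gives the lower bound.

\step{The case $\nu=O(\ln n)$.} Define the \emph{excess} of an edge to be $|e\cap(A\cup X)|-1$. Every perfect matching has total excess $b=|X|-t=O(\nu)$. Call a matching \emph{balancing} if it has $O(\ln n)$ edges, none of them plain, covers $X$, and has total excess $b$. After deleting its vertices, the type of the remaining vertex set is a multiple of the plain type. The non-plain edges weigh $O(\ln n)$, so Proposition~\ref{prop:lower} applies to the remaining plain edges. It therefore suffices to find balancing matchings of total weight at least $n^{-O(1)}$.

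We use a simple observation: a list of integers from $[-1,k-1]$ with bounded sum has a bounded sublist of nonzero terms with the same sum. (Take positive terms until the sum is reached or exceeded, and then take terms $-1$.) There are four subcases.

\smallskip
\emph{Suppose that $\nu=O(1)$.} Take the edges of $M$ meeting $X$, and apply the observation to the excesses of the others. This gives a balancing matching of bounded size, of weight at least $n^{-O(1)}$ if $s\le n$. If $s>n$, first replace $s$ by $n$, and $w_v$ by $1/n$ for $v\in X$. The new product weighting agrees with $x$ on plain edges, has total weight at most $m+O(1)$, and has all edge weights at least $n^{-O(1)}$. By \eqref{eq:PhiZ} and Lemma~\ref{lem:dual}, it serves equally well for the lower bound.

\smallskip
\emph{Suppose that $\nu\to\infty$ and $b<0$.} Then $|X|<t$. If $t=1$, any edge of $M$ inside $B$ is balancing. Otherwise, cover $X$ greedily using (b), and then add $|b|$ edges inside $B'$ using \eqref{eq:supply}. The resulting matchings weigh at least $2^{-|X|}\,\Omega(t)^{|b|}/|b|!\ge\ee^{-O(\nu)}$.

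\smallskip
\emph{Suppose that $\nu\to\infty$, $b\ge0$ and $s\to\infty$.} Let $q\ge1$ be the excess of $\tau$. Choose a bounded set of non-plain edges of $M$ whose excess $b_0$ satisfies $b_0\le b$ and $b_0\equiv b\pmod q$. This is possible by the observation if $b\le k^2$, and by the pigeonhole principle otherwise. Cover the rest of $X$ using (b), and add $j=(b-b_0)/q$ edges of type $\tau$. At each stage, the available edges of type $\tau$ weigh $\Omega(\nu)-O(\nu/s)=\Omega(\nu)$. The total weight is at least $n^{-O(1)}2^{-|X|}\,\Omega(\nu)^j/j!\ge n^{-O(1)}$.

\smallskip
\emph{Suppose that $\nu\to\infty$, $b\ge0$ and $s=O(1)$.} Now $X=\emptyset$ and all weights are $\Theta(n^{1-k})$. So $k=2$, since otherwise $\nu_2=\Omega(n)$. The graph $G[A]$ has minimum degree at least $n/2-|B|=b$. Give each of its vertices a list of $b$ neighbours. As $b=O(\ln n)$, at least half of the $b$-subsets of $A$ are disjoint from the lists of their members. Each such set can be matched into these lists in at least $b!$ ways, and each matching arises at most $2^b$ times. We obtain $\Omega(n)^b$ balancing matchings, of total weight $\ee^{-O(b)}\ge n^{-O(1)}$.

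\smallskip
This completes the proof of Theorem~\ref{thm:exact}.\qed

\end{document}
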